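\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\TeV}{\,\mathrm{TeV}}

\begin{document}

\title{Constraints on anomalous triple gauge couplings\\
to all orders in the derivative expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LHC limits on anomalous triple gauge couplings truncate the Effective Field Theory (EFT), although they use events whose energy $E$ may exceed the mass scale of new physics $\Lambda$. We derive limits on all three couplings with no truncation in $E/\Lambda$ and no power counting. Analyticity converts one measured rate, together with partial-wave unitarity, into a nearly optimal bound on the low-energy expansion of a form factor. For flavor-blind new physics with $\Lambda\geq1.6$~TeV that couples to light quarks through currents, a leading-order analysis of $Wh$, $Zh$ and $W\gamma$ data gives $-0.021<\delta g_{1,z}<0.014$, $-0.069<\delta\kappa_\gamma<0.090$ and $|\lambda_z|<0.009$. Resonances and strong dynamics are allowed inside the measured energy range.
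\end{abstract}

\maketitle

Gauge invariance leaves no freedom in the $WW\gamma$ and $WWZ$ vertices of the Standard Model (SM). Heavy particles deform these vertices through operators of dimension $D>4$. For $D=6$ and conserved CP the deformation is \cite{HISZ}
\begin{align}
\delta\mathcal L={}&igc_\theta\,\delta g_{1,z}
(W^+_{\mu\nu}W^-_\mu-W^-_{\mu\nu}W^+_\mu)Z_\nu\nonumber\\
&+i(e\,\delta\kappa_\gamma A_{\mu\nu}
+gc_\theta\,\delta\kappa_zZ_{\mu\nu})W^+_\mu W^-_\nu\nonumber\\
&+i\frac{\lambda_z}{m_W^2}W^+_{\mu\nu}W^-_{\nu\rho}
(eA_{\rho\mu}+gc_\theta Z_{\rho\mu}).
\end{align}
Here $s_\theta$, $c_\theta$, $t_\theta$ are the sine, cosine and tangent of the weak angle, and $\delta\kappa_z=\delta g_{1,z}-t_\theta^2\delta\kappa_\gamma$. Three anomalous triple gauge couplings (aTGCs) are thus independent.

Falkowski, Gonz\'alez-Alonso, Greljo and Marzocca \cite{FGGM} determined them simultaneously from LEP-2 and LHC Higgs data at $\mathcal O(\Lambda^{-2})$. They found $\delta g_{1,z}=0.043\pm0.031$, $\delta\kappa_\gamma=0.142\pm0.085$ and $\lambda_z=-0.162\pm0.073$, assuming flavor-blind coefficients and negligible $D>6$ operators. Diboson tails have since improved the precision greatly \cite{Butter,FGGMS,GMR}, and they are now part of global fits \cite{Fitmaker,SMEFiT,ATLASglobal}. The tightest single-coefficient limits, at the level of a few per mille, are reported by CMS \cite{CMSWV}. They use a $D=6$ amplitude at diboson masses between $0.95$ and $4.55$~TeV.

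This progress has made the neglect of $D>6$ operators harder to justify, and several remedies are in use. The signal can be clipped at a chosen energy \cite{RWZ,Contino,FGGMS}, although clipping the simulation need not restore the hierarchy of operators \cite{GBM1}. Angular observables can enhance the linear term \cite{PRW,AERV,CMSWA}. Subsets of $D=8$ operators can be included \cite{Corbett,GBM2}, or the missing orders can be modeled by nuisance parameters \cite{Chang,Assi}. Older analyses multiplied the aTGCs by a form factor of prescribed shape, a practice criticized in Ref.~\cite{Wudka}. Each remedy assumes something about the size or shape of the omitted terms.

In this letter we bound those terms instead. The tool is the outer-function method of Szeg\H{o}, Meiman and Okubo \cite{Szego,Meiman,Okubo}, which is familiar from semileptonic decays \cite{BGL} and from the determination of the pion radius with timelike data \cite{ACD}. Analyticity and unitarity have also been used to constrain electroweak Wilson coefficients on theoretical grounds \cite{Hhat,Extremal,BPS}. To our knowledge, they have not been combined with rates measured above the new-physics threshold to bound the aTGCs.

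We assume the following.
\begin{itemize}
\item[(i)] The new sector has no states below $\Lambda$. It may be strongly coupled.
\item[(ii)] Light quarks couple to it only through flavor-blind spin-one currents, either directly or via the SM gauge bosons.
\item[(iii)] The resulting form factors are analytic off the cut $s\geq\Lambda^2$, are polynomially bounded, and obey partial-wave unitarity.
\end{itemize}
This class contains universal theories, composite Higgs sectors with elementary light quarks, and any collection of flavor-blind $W'$ and $Z'$ bosons. As in Ref.~\cite{FGGM}, we work at tree level in the light fields and at leading order in $v/\Lambda$. We do not expand in $E/\Lambda$, where $E=\sqrt s$.

By (ii), new physics enters $q\bar q$ annihilation in the $J=1$ wave. For $E\gg m_h$ we consider three helicity amplitudes, which up to phases are
\begin{align}
\mathcal M(u_L\bar d\to W_Lh)&=\frac{g^2}{2\sqrt2}\,F_W(s)\sin\vartheta,\nonumber\\
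\mathcal M(u_R\bar u\to Z_Lh)&=\frac{g'^2}{3}\,F_R(s)\sin\vartheta,\label{eq:amp}\\
\mathcal M(u_L\bar d\to W_\pm\gamma_\pm)&=
\frac{eg}{2\sqrt2}\frac{s}{m_W^2}\,F_\gamma(s)\sin\vartheta,\nonumber
\end{align}
with $\vartheta$ the scattering angle. The SM has $F_W=F_R=1$ and $F_\gamma=0$. In general $F_W(0)=F_R(0)=1$, and the $D=6$ operators fix \cite{Primaries,Banerjee}
\begin{align}
m_W^2F_W'(0)&=\delta g_L^{Zu}-\delta g_L^{Zd}-c_\theta^2\delta g_{1,z},\nonumber\\
m_W^2F_R'(0)&=-\frac{3}{2t_\theta^2}\delta g_R^{Zu}
-\delta\kappa_\gamma+c_\theta^2\delta g_{1,z},\label{eq:dict}\\
F_\gamma(0)&=\lambda_z,\nonumber
\end{align}
where $\delta g^{Zq}$ are the $Z$ vertex corrections. The higher Taylor coefficients come from $D=8,10,\dots$, and we leave all of them free.

Take a bin with $p_T>E_0/2$, where $E_0\leq\Lambda$. Write $E=E_0/\sin\alpha$, and let $\av{\cdot}$ be the average over $0<\alpha<\pi/2$. Other helicities and initial states can only add events, so the measured rate bounds a weighted mean of $|F|^2$. Unitarity bounds $|F|$ at every energy. Thus
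\begin{equation}
\av{\rho\,|F|^2}\leq U,\qquad |F|\leq u ,\label{eq:in}
\end{equation}
where $\rho(\alpha)$ is the normalized spectrum in the bin for constant $F$. In Appendix~\ref{app:proof} we prove that Eq.~\eqref{eq:in} implies
\begin{equation}
F(0)^2+\left[4E_0^2F'(0)-d\,F(0)\right]^2\leq B^2 .\label{eq:master}
\end{equation}
The constants $B$ and $d$ are one-dimensional integrals determined by $\rho$, $U$ and $u$.

We use the highest-$p_T$ bins of $Wh$ and $Zh$ production from ATLAS \cite{ATLASVH}, with $E_0=1.2$~TeV, and of $W\gamma$ production from CMS \cite{CMSWA}, with $E_0=1.6$~TeV. Every input is taken at 95\% CL or higher. Appendices~\ref{app:amp} and \ref{app:num} give
\begin{align}
-1.20&<F_W'(0)\TeV^2<0.66,\nonumber\\
-3.37&<F_R'(0)\TeV^2<2.82,\label{eq:slopes}\\
&\quad\ |F_\gamma(0)|<0.0089.\nonumber
\end{align}
We then insert the vertex corrections allowed by $Z$- and $W$-pole data \cite{Efrati} in Eq.~\eqref{eq:dict}, adding all ranges linearly. For any $\Lambda\geq1.6$~TeV the result is
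\begin{equation}
\begin{gathered}
-0.021<\delta g_{1,z}<0.014,\\
-0.069<\delta\kappa_\gamma<0.090,\\
|\lambda_z|<0.009 .
\end{gathered}\label{eq:main}
\end{equation}
The first two lines need only $\Lambda\geq1.2$~TeV. The intervals are narrower than the $2\sigma$ intervals of Ref.~\cite{FGGM} by factors of $3.5$, $2.1$ and $16$. They also hold when $D>6$ operators dominate the measured rates, and when the derivative expansion diverges there.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
Order & $\delta g_{1,z}$ & $\delta\kappa_\gamma-c_\theta^2\delta g_{1,z}$ & $\lambda_z$\\
\hline
$\Lambda^{-2}$ \cite{Corbett} & $[-7.6,5.8]$ & $[-174,95]$ & $[-15,11]$\\
$\Lambda^{-4}$ \cite{Corbett} & $[-5.5,11]$ & $[-39,45]$ & $[-3.2,3.3]$\\
\hline
all, $\Lambda\geq1.6$ TeV & $[-5.5,10]$ & $[-18,22]$ & $[-8.9,8.9]$\\
all, $\Lambda\geq0.8$ TeV & $[-11,20]$ & $[-45,51]$ & --\\
\end{tabular}
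\end{ruledtabular}
\caption{\label{tab:comp}Allowed ranges in units of $10^{-3}$, with vertex corrections set to zero. The first two rows translate Table~III of Ref.~\cite{Corbett}. The last two are our results. The last uses CMS Higgs data \cite{CMSVH} in place of ATLAS data.}
\end{table}

The closest earlier result beyond $D=6$ is the fit of universal theories at $\mathcal O(\Lambda^{-4})$ by Corbett et al.\ \cite{Corbett}. It uses diboson and $Zjj$ data and neglects vertex corrections. Table~\ref{tab:comp} compares the results under that same assumption. Although we allow infinitely many more operators, we match their range for $\delta g_{1,z}$ and halve the one for $\delta\kappa_\gamma-c_\theta^2\delta g_{1,z}$. Our range for $\lambda_z$ is narrower than their linear one and wider than their $\mathcal O(\Lambda^{-4})$ one. We do not improve numerically on the best truncated limits \cite{CMSWV}, which remain the ones to use if $\Lambda$ is known to be far above $4.5$~TeV. Our gain is at lower $\Lambda$, where those limits do not apply.

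The strength of the bound has a simple explanation. The value $\ln|F(0)|$ cannot exceed the average of $\ln|F|$ over $\alpha$. Energies above some $E_1$, where there are no data, occupy only a fraction $(2/\pi)\arcsin(E_0/E_1)$ of that average. For the Higgs channels we take $E_1=4.6$~TeV, so the fraction is $1/6$ and
\begin{equation}
B\propto U^{5/12}u^{1/6}.\label{eq:scale}
\end{equation}
An amplitude a hundred times the SM one at all unobserved energies therefore costs only a factor of about two. For $W\gamma$ the exponents are $3/8$ and $1/4$. Unitarity alone would give $|\lambda_z|<0.14$.

We now examine the assumptions. Inequality \eqref{eq:master} is exact, while the numbers have the accuracy of a leading-order recast. We model the product of parton luminosity, efficiency and radiative corrections as $e^{-bE}$. The luminosity alone has $b\simeq1.7\TeV^{-1}$. We use $b=2.5\TeV^{-1}$, which allows a further loss by a factor of $17$ between $1.2$ and $4.6$~TeV. Without this allowance the Higgs intervals shrink by about 10\%, and the limit on $\lambda_z$ is unchanged.

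Normalization errors are damped by Eq.~\eqref{eq:scale}. A 30\% increase in $U$, due for example to hard QCD radiation or a smaller $h\to b\bar b$ branching fraction, raises $B$ by 12\%. The least direct input is $U$ for $W\gamma$, which we infer from published likelihood intervals and not from a published cross section.

Operators with extra powers of $H^\dagger H$ correct Eq.~\eqref{eq:dict} and $F_{W,R}(0)$ at relative order $v^2/\Lambda^2$, times couplings. These corrections do not grow with energy, and we do not resum them. A 20\% change in $F_{W,R}(0)$ moves the ends of the slope intervals by less than $0.07\TeV^{-2}$. The CP-odd partner of $F_\gamma$ adds to the rate in quadrature, so it cannot weaken the limit on $\lambda_z$. Flavor universality matters mainly through the vertex corrections, which account for half the width of $\delta g_{1,z}$ and two thirds of that of $\delta\kappa_\gamma$.

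Assumption (ii) excludes colored particles exchanged in the $t$ or $u$ channel, a restriction that a truncated fit does not need. Appendix~\ref{app:proof} extends the inequality to that case under two further assumptions. For colored states at $5$~TeV, the interval for $F_W'(0)$ then widens by about a quarter.

The method needs only upper limits on rates and the response of each bin as a function of the true diboson mass. If experiments published that response, the exponential model could be dropped and more sensitive channels, such as those of Ref.~\cite{CMSWV}, could be included.

To conclude, LHC tails constrain all three aTGCs even if the EFT fails at the energies probed. A mass gap, analyticity and unitarity can replace the assumption that higher-derivative operators are small. For new physics that couples to light quarks through currents, they lead to Eq.~\eqref{eq:main}.

\appendix

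\section{The dispersive bound}\label{app:proof}

Given $\rho\geq0$, $U>0$ and a bounded $u(\alpha)>0$, we define two envelopes. The first depends on a freely chosen angle $\alpha_1=p\pi/2$:
\begin{equation}
m^2=\begin{cases}u^2,&\alpha<\alpha_1,\\
U/[(1-p)\rho],&\alpha>\alpha_1.\end{cases}\label{eq:env}
\end{equation}
The second is $m_*^2=\min(u^2,\nu/\rho)$, with $\nu$ fixed by $\av{\rho m_*^2}=U$. Such a $\nu$ exists whenever the data are informative, that is, when $U<\av{\rho u^2}$.

\medskip\noindent\textbf{Theorem.}
\emph{Let $F$ be analytic off $[\Lambda^2,\infty)$ with $\Lambda\geq E_0$, real for real $s<\Lambda^2$, continuous up to each side of the cut, and polynomially bounded. Suppose that Eq.~\eqref{eq:in} holds. Let $m$ be either envelope, with $\ln m$ integrable. Then Eq.~\eqref{eq:master} holds with}
\begin{equation}
\ln B^2=\av{\ln m^2},\qquad d=-\av{\cos2\alpha\,\ln m^2}.\label{eq:Bd}
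\end{equation}

\noindent\emph{Proof.} We first merge the two constraints into
\begin{equation}
\av{|F|^2/m^2}\leq1.\label{eq:norm}
\end{equation}
For Eq.~\eqref{eq:env}, the region $\alpha<\alpha_1$ contributes at most $p$, and the rest at most $1-p$. For $m_*$, write $m_*^{-2}=\rho/\nu+(u^{-2}-\rho/\nu)_+$, where $x_+=\max(x,0)$. The left side of Eq.~\eqref{eq:norm} is then at most
\begin{equation}
\av{\rho m_*^2/\nu+(1-\rho u^2/\nu)_+},
\end{equation}
and this integrand equals one identically.

Next set $s=4E_0^2z/(1+z)^2$. This maps the unit disk onto the plane cut along $s\geq E_0^2$, where $F$ is analytic. The points $z=e^{i\phi}$ with $\phi=\pm(\pi-2\alpha)$ map to $s=E_0^2/\sin^2\alpha$. By reflection $|F|$ is even in $\phi$, so averages over the circle equal averages over $\alpha$.

Since $F$ is bounded on the cut and grows at most polynomially, it is bounded in the disk by the Phragm\'en--Lindel\"of principle. The subharmonic function $\ln|F|$ therefore satisfies $\ln|F(z)|\leq P_z[\ln|F|]$, where $P_z$ is the Poisson average of boundary values. The outer function
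\begin{equation}
\Phi(z)=\exp\int_{-\pi}^{\pi}\frac{d\phi}{2\pi}\,
\frac{e^{i\phi}+z}{e^{i\phi}-z}\,\ln m
\end{equation}
has no zeros and satisfies $\ln|\Phi(z)|=P_z[\ln m]$. Subtracting the two relations and using Jensen's inequality gives
\begin{equation}
|F(z)/\Phi(z)|^2\leq P_z\!\left[|F|^2/m^2\right].
\end{equation}
Expand $F/\Phi=\sum_na_nz^n$, average over $|z|=r$, and let $r\to1$. By Eq.~\eqref{eq:norm},
\begin{equation}
\sum_{n\geq0}|a_n|^2\leq1.\label{eq:parseval}
\end{equation}
Finally, $\Phi=B(1+d\,z+\dots)$ and $F=F(0)+4E_0^2F'(0)z+\dots$. Hence $Ba_0=F(0)$ and $Ba_1=4E_0^2F'(0)-d\,F(0)$. Dropping the terms with $n\geq2$ proves the theorem. \hfill$\square$

\medskip
Equation~\eqref{eq:parseval} also bounds the truncation error at low energy. By the Cauchy--Schwarz inequality,
\begin{equation}
|F-(a_0+a_1z)\Phi|\leq\frac{|z|^2\,|\Phi|}{\sqrt{1-|z|^2}} .
\end{equation}

\subsection*{Optimality}

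Take $m=m_*$ and $\Lambda=E_0$. The function $F=\Phi$ obeys Eq.~\eqref{eq:in} and has $F(0)=B$, so the bound on $F(0)$ is attained. For a prescribed $F(0)=aB$ with $|a|<1$, consider
\begin{equation}
F_\pm=\Phi(z)\,\frac{a\pm z}{1\pm az}.
\end{equation}
These functions also have modulus $m_*$ on the cut, and $a_1=\pm(1-a^2)$. The theorem allows $|a_1|\leq\sqrt{1-a^2}$. For $F(0)=1$ and $B>5$ the two differ by about 2\% or less. A substantially stronger bound therefore requires information beyond Eq.~\eqref{eq:in}. We do not claim that $F_\pm$ arise in a particular model.

\subsection*{Colored exchange}

Exchange of colored states of mass at least $M_c$ gives the $J=1$ wave a second cut at $s\leq-M_c^2$. The variable $s'=s/(1+s/M_c^2)$ joins the two cuts into $s'\geq E_0'^2=E_0^2/(1+E_0^2/M_c^2)$. It preserves $F(0)$ and $F'(0)$, so the theorem applies with $E_0\to E_0'$ and $\sin^2\alpha=E_0'^2/s'$.

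Two further assumptions are needed. The bound $|F|\leq u$ must hold on the left cut, which unitarity does not guarantee. Also, waves with $J\geq3$ must be negligible in the bin. Even waves are harmless, because they do not interfere with $J=1$ in a symmetric range of $\cos\vartheta$. With the $Wh$ inputs below, $M_c=5$~TeV and $\alpha_1=\pi/9$, one finds $B\simeq6.4$ instead of $5.4$.

\section{Amplitudes and unitarity}\label{app:amp}

Equations \eqref{eq:amp} and \eqref{eq:dict} are known at $D=6$ \cite{Primaries,Banerjee,Corbett}. We recall how the slopes follow in the Higgs basis \cite{HiggsBasis}. The terms that grow as $s$ come from the $hV\bar qq$ contact interactions, which are fixed by the vertex corrections, and from the couplings $c_{w\Box}$, $c_{z\Box}$, $c_{\gamma\Box}$ of the form $hV_\mu\partial_\nu V'_{\mu\nu}$. They give
\begin{equation}
m_W^2F_W'(0)=\delta g_L^{Zu}-\delta g_L^{Zd}+\tfrac12g^2c_{w\Box}.
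\end{equation}
In $Zh$ production they replace $g_f=T^3_f-s_\theta^2Q_f$ by
\begin{equation}
g_f+\frac{s}{m_Z^2}\Big[\delta g^{Zf}
+\tfrac12g^2(g_fc_{z\Box}+s_\theta^2Q_fc_{\gamma\Box})\Big].
\end{equation}
At $D=6$ these couplings obey
\begin{gather}
\tfrac12g^2c_{w\Box}=-c_\theta^2\delta g_{1,z},\qquad
c_{w\Box}=c_\theta^2c_{z\Box}+s_\theta^2c_{\gamma\Box},\nonumber\\
\tfrac12g^2c_{\gamma\Box}=\delta\kappa_\gamma-2c_\theta^2\delta g_{1,z}.
\end{gather}
Setting $f=u_R$ and dividing by $g_f=-2s_\theta^2/3$ yields the second line of Eq.~\eqref{eq:dict}.

The unitarity bound follows the coupled-channel argument of Ref.~\cite{BZ}. An amplitude $\mathcal A\sin\vartheta$ has a $J=1$ partial wave of modulus $\sqrt2|\mathcal A|/(48\pi)$. Each amplitude in Eq.~\eqref{eq:amp} is shared by six initial states (three colors and two light generations) and by two final states. The latter are $W_Lh$ and $W_LZ_L$, or $Z_Lh$ and $W_LW_L$, or the two helicities of $W\gamma$. The $S$-matrix element between the normalized superpositions is $2\sqrt{12}$ times the partial wave, and it cannot exceed one. Hence $|\mathcal A|\leq\sqrt{24}\,\pi$. With $g=0.650$, $g'=0.356$ and $m_W^2=0.0064\TeV^2$,
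\begin{equation}
u_W=103,\quad u_R=364,\quad u_\gamma=1.37\TeV^2/s .
\end{equation}

\section{Numerical results}\label{app:num}

\subsection*{Spectra}

The cross section for a narrow vector of mass $M$ and fixed couplings is proportional to $L(M)/M^2$, where $L$ is the parton luminosity per unit $\ln E$. Table~1 of Ref.~\cite{HVT} (model A) lists $2.20\times10^4$, $219$ and $9.49$~fb for a $W'$ at $M=1.0$, $2.6$ and $4.0$~TeV. With $L\propto e^{-bE}$, the two intervals give $b=1.69$ and $1.63\TeV^{-1}$. The $Z'$ entries give $1.75$ and $1.62\TeV^{-1}$. We evaluate the bounds at $b=5/3$ and $5/2\TeV^{-1}$ and keep the weaker result.

The cut $p_T>E_0/2$ means $|\cos\vartheta|<\cos\alpha$. The integral of $\sin^2\vartheta$ over this range is proportional to $\Pi(\cos\alpha)$, where $\Pi(x)=x(3-x^2)$. Using $|d\ln E|=\cot\alpha\,d\alpha$ and $\beta=bE_0$, we obtain
\begin{align}
\rho_{W,R}&=N^{-1}e^{-\beta/\sin\alpha}\,w,\nonumber\\
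\rho_\gamma&=N^{-1}e^{-\beta/\sin\alpha}\,w\,K/\sin^4\alpha,\\
w&=\sin\alpha\cos^2\alpha\,(2+\sin^2\alpha),\nonumber
\end{align}
where $N$ is fixed by $\av\rho=1$. The factor $K$ imposes the upper edge $p_T<1.5$~TeV of the $W\gamma$ bin. It equals one for $\sin\alpha>8/15$, and otherwise
\begin{equation}
K=1-\frac{\Pi\big(\sqrt{1-(15/8)^2\sin^2\alpha}\,\big)}{\Pi(\cos\alpha)} .
\end{equation}

\subsection*{Rates}

For $p_T^V>600$~GeV, the cross sections of Ref.~\cite{ATLASVH} correspond to the rounded signal strengths $\mu_{Wh}\simeq1.3\pm1.1$ and $\mu_{Zh}\simeq-0.9\pm1.1$. We move the negative central value to zero and add two standard deviations. This gives $U_W=3.5$ and $\mu_{Zh}<2.2$.

The $u\bar u$ luminosity exceeds the $d\bar d$ one. Right-handed up quarks therefore supply at least $g_{u_R}^2/\sum_fg_f^2=0.072$ of the SM $q\bar q\to Zh$ rate, where $f$ runs over $u_{L,R}$ and $d_{L,R}$. Allowing up to one sixth of the SM prediction to come from gluon fusion lowers this to $0.06$. Thus $U_R=2.2/0.06\simeq37$.

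For $W\gamma$ we use Table~4 of Ref.~\cite{CMSWA}. It constrains the Warsaw-basis coefficient $C_W$, in units of $\mathrm{TeV}^{-2}$, with $|\lambda_z|=6m_W^2|C_W|/g=0.059\,|C_W|$. With the quadratic term included, the best fits and 95\% CL intervals are
\begin{equation}
\begin{array}{lll}
p_T<0.8\TeV: & -0.033, & [-0.10,\,0.08],\\
p_T<1.5\TeV: & -0.009, & [-0.062,\,0.052].
\end{array}
\end{equation}
We estimate the limit from the last bin alone as follows. Interpolate each $-2\ln\mathcal L$ by a parabola on either side of its minimum, and subtract the two, neglecting common systematic errors. Relative to the SM, the last bin then contributes $3.4$ at $C_W=-0.062$ and $1.9$ at $C_W=0.052$. For Poisson counts $-2\ln\mathcal L$ is convex in the excess yield, which here is dominated by the $C_W^2$ term. At $|C_W|=0.10$ the bin therefore contributes about $7$ or more. This exceeds even the 95\% CL threshold of $6$ that applies when no events are seen.

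The leading SM $W\gamma$ amplitudes have opposite boson helicities and $J\geq2$, so by (ii) new physics cannot cancel them. The limit on the excess thus applies to $\av{\rho_\gamma|F_\gamma|^2}$, and we adopt $U_\gamma=(0.0059)^2=3.5\times10^{-5}$.

\subsection*{Integrals}

We use the envelope \eqref{eq:env} and write $[f]=(2/\pi)\int_{\alpha_1}^{\pi/2}f\,d\alpha$. For the Higgs channels we choose $\alpha_1=\pi/12$, for which
\begin{equation}
\begin{array}{c|ccc}
f&1&1/\sin\alpha&\ln w\\ \hline
{[f]}&5/6&1.2908&-0.8962\\
{[f\cos2\alpha]}&-0.1592&0.0610&0.6685
\end{array}
\end{equation}
With $X=\ln(6UN/5)$, Eq.~\eqref{eq:Bd} becomes
\begin{align}
\ln B^2&=\tfrac56X+1.2908\,\beta+0.8962+\tfrac16\ln u^2,\nonumber\\
d&=0.1592\,(X-\ln u^2)-0.0610\,\beta+0.6685 .
\end{align}

For $W\gamma$ we choose $\alpha_1=\pi/8$, or $E_1=4.2$~TeV. Then $[1/\sin\alpha]=1.0281$, $[\ln w]=-0.8538$, $[\ln\sin\alpha]=-0.2073$ and $[\ln K]=-0.132$. The region $\alpha<\alpha_1$, where $u_\gamma=0.536\sin^2\alpha$, contributes $-2.255$. In total,
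\begin{equation}
\ln B^2=\tfrac34\ln(4UN/3)+1.0281\,\beta-2.098 .
\end{equation}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcccccc}
 & $E_0$ [TeV] & $U$ & $\beta$ & $10^3N$ & $B$ & $d$\\ \hline
$F_W$ & 1.2 & 3.5 & 3 & 6.99 & 5.40 & $-1.55$\\
      &     &     & 2 & 25.2 & 4.83 & $-1.29$\\
$F_R$ & 1.2 & 37  & 3 & 6.99 & 17.8 & $-1.58$\\
      &     &     & 2 & 25.2 & 15.9 & $-1.31$\\
$F_\gamma$ & 1.6 & $3.5\cdot10^{-5}$ & 4 & 4.91 & 0.0089 & --\\
      &     &     & 8/3 & 30.8 & 0.0089 & --\\ \hline
$F_W$ & 0.8 & 3.5 & 2 & 25.2 & 4.83 & $-1.29$\\
$F_R$ & 0.8 & 57  & 2 & 25.2 & 19.1 & $-1.24$\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:num}Constants entering Eq.~\eqref{eq:master}. The last two rows use $\mu_{Wh}=1.9\pm0.8$ and $\mu_{Zh}=1.8\pm0.8$ for $p_T^V>400$~GeV \cite{CMSVH}, with $b=2.5\TeV^{-1}$.}
\end{table}

Table~\ref{tab:num} lists the results. Equation~\eqref{eq:slopes} follows from $|F_\gamma(0)|\leq B$ and $|4E_0^2F_{W,R}'(0)-d|\leq\sqrt{B^2-1}$.

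\subsection*{Translation to aTGCs}

The flavor-universal fit in Eq.~(4.13) of Ref.~\cite{Efrati} gives, in units of $10^{-3}$, $\delta g_L^{Zu}=-1.7\pm2.1$, $\delta g_L^{Zd}=2.8\pm1.5$ and $\delta g_R^{Zu}=-2.3\pm4.6$. We add the $2\sigma$ errors linearly, which covers any correlation. In the same units, Eq.~\eqref{eq:dict} gives
\begin{align}
c_\theta^2\delta g_{1,z}&\in[-11.7,\,2.7]+[-4.2,\,7.6],\\
\delta\kappa_\gamma-c_\theta^2\delta g_{1,z}&\in[-34.5,\,57.5]+[-18.0,\,21.5].\nonumber
\end{align}
In each line the first range comes from the vertex corrections and the second from the slope. With $c_\theta^2=0.769$ these yield Eq.~\eqref{eq:main}.

\subsection*{Translation to Warsaw basis}

In the Warsaw basis \cite{Warsaw}, $F_W'(0)=4C_{Hq}^{(3)}/g^2$ and $F_R'(0)=3C_{Hu}/g'^2$. No pole data are needed. With all other coefficients free, Eq.~\eqref{eq:slopes} gives, in $\mathrm{TeV}^{-2}$,
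\begin{gather}
-0.13<C_{Hq}^{(3)}<0.07,\qquad-0.14<C_{Hu}<0.12,\nonumber\\
|C_W|<0.15 .
\end{gather}

\end{document}
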